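\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{On holes of consecutive lengths in graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hole is an induced cycle of length at least four. Scott and Seymour conjectured that there is an integer $k$ such that, for every $t$, all graphs with chromatic number at least $k$ and sufficiently large girth have holes of $t$ consecutive lengths.

We prove this conjecture with $k=17$. We also show that for $d\ge 2$ and $g\ge 49$, every graph with chromatic number at least $8d+9$ and girth at least $g$ has holes of at least $d^{\lfloor (g-5)/2\rfloor}/(3g)$ consecutive lengths. This is best possible up to a constant factor in the exponent. A similar bound holds for graphs of large average degree, with lengths increasing in steps of two.
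\end{abstract}
\maketitle

\section{Introduction}

A \emph{hole} of a graph $G$ is an induced cycle of length at least four. Gy\'arf\'as~\cite{Gyarfas1987} made three conjectures about the lengths of holes in graphs with bounded clique number and large chromatic number $\chi(G)$. The strongest of them, that there is a long odd hole, was proved by Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS2020}.

For cycles that need not be induced, much is known. Gao, Huo, Liu, and Ma~\cite{GHLM2022} proved that chromatic number $t+2$ forces cycles of $t$ consecutive lengths. Large girth forces many more lengths. Settling a conjecture of Erd\H{o}s, Sudakov and Verstra\"ete~\cite{SV2008} showed that for fixed $g$, graphs of girth $g$ and average degree $d$ have cycles of $\Omega(d^{\lfloor (g-1)/2\rfloor})$ consecutive even lengths.

For holes, Scott and Seymour proved the following.

\begin{theorem}[Scott and Seymour~\cite{SS2018}]\label{thm:ss}
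For every positive integer $t$, there is an integer $k$ such that every triangle-free graph with chromatic number at least $k$ has holes of $t$ consecutive lengths.
\end{theorem}

They later found holes of all lengths modulo $q$ in graphs with bounded clique number whose chromatic number is large in terms of $q$~\cite{SS2019}. In both results, asking for more lengths raises the required chromatic number. In their survey, they conjectured that it is enough to raise the girth.

\begin{conjecture}[{Scott and Seymour~\cite[Section~12]{SS2020}}]\label{conj:ss}
There is an integer $k$ such that for every $t$, all graphs with chromatic number at least $k$ and sufficiently large girth have holes of $t$ consecutive lengths.
\end{conjecture}

Induced subgraphs of graphs of large girth have received attention recently. For instance, Kuang and Wang~\cite{KW2026} showed that chromatic number $t$ forces an induced subdivision of $K_t$ once the girth exceeds an absolute constant. Such a subdivision need not contain two holes of consecutive lengths, and to our knowledge Conjecture~\ref{conj:ss} has remained open.

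We prove the conjecture in a quantitative form.

\begin{theorem}\label{thm:main}
Let $d$ and $g$ be integers, and let $G$ be a graph of girth at least $g$.
\begin{enumerate}
\item If $g\ge 27$ and $\chi(G)\ge 17$, then $G$ has holes of $g-26$ consecutive lengths.
\item If $g\ge 49$, $d\ge 2$, and $\chi(G)\ge 8d+9$, then $G$ has holes of at least $\frac{1}{3g}\,d^{\lfloor (g-5)/2\rfloor}$ consecutive lengths.
\end{enumerate}
\end{theorem}

Taking $d=2$, we see that chromatic number $25$ and girth $(2+o(1))\log_2 q$ force holes of all lengths modulo $q$. The random construction of Erd\H{o}s~\cite{Erdos1959} gives graphs with girth at least $g$, chromatic number at least $8d+9$, and only $d^{O(g)}$ vertices. So the exponent in (2) has the right order.

The method also gives a version for holes of the theorem of Sudakov and Verstra\"ete, with an exponent smaller by two and without control of the parity. This is Corollary~\ref{cor:degree}.

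We do not determine the least $k$ in Conjecture~\ref{conj:ss}. Long odd cycles show that it is at least $4$, and we ask whether it equals $4$.

We now outline the argument. It starts from the gadget that Kwon and Lian~\cite{KL2023}, extending work of Steiner~\cite{Steiner2022}, used to find subdivisions with congruence constraints in digraphs. One leveling is set aside to supply a return path. In a further leveling, one finds an edge whose two ends are reached from the starting vertex by paths of equal weight. By entering at one end or the other, a path can use or skip this edge, with no other effect on its weight. Kwon and Lian obtain many values by nesting many such gadgets, and each gadget costs a factor of two in their coloring parameter.

With a fixed chromatic number we can afford only boundedly many levelings, and we must also avoid chords. So we use one gadget, in which the edge is replaced by a long path, as in Steiner's argument. The first leveling supplies a return path that is anticomplete to the upper part of the second leveling. This step is a variant of the showers and recirculators of Scott and Seymour~\cite{SS2018}. We stop the return path as soon as it touches the gadget, and only then choose the long path, starting from the point of contact. Large girth implies that the end of a chord determines many preceding steps of the path. A counting argument in the style of Rosenfeld~\cite{Rosenfeld2020} then shows that all chords can be avoided for exponentially many steps.

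Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lemmas} constructs the gadget and its return path. Section~\ref{sec:main} contains the counting argument and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:degree}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $[m]=\{1,\ldots,m\}$. Let $G$ be a graph. For a vertex set or subgraph $X$, let $N[X]$ be the set of vertices of $G$ that lie in $X$ or have a neighbor in $X$. The distance between $u$ and $v$ in a subgraph $H$ is denoted by $\dist_H(u,v)$, and we omit the subscript when $H=G$.

If $G$ is connected, the \emph{leveling} of $G$ with starting vertex $x_0$ is the sequence $(L_0,L_1,\ldots)$, where $L_i$ is the set of vertices at distance $i$ from $x_0$. A \emph{BFS-tree} for this leveling is obtained by joining, for each $i\ge1$, every vertex of $L_i$ to one of its neighbors in $L_{i-1}$.

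A walk $w_0w_1\cdots w_n$ is \emph{non-backtracking} if $w_{i-1}\ne w_{i+1}$ for all $i\in[n-1]$. Its \emph{length} is $n$, and we allow $n=0$. We will use the girth through the following facts.

\begin{lemma}\label{lem:girth}
Let $G$ be a graph of girth at least $g$.
\begin{enumerate}
\item Two distinct non-backtracking walks from $u$ to $v$ have total length at least $g$.
\item If the ends of a non-backtracking walk of length $n\ge2$ are equal or adjacent, then $n\ge g-1$.
\item If $g\ge 24$, then the ends of a non-backtracking walk of length $12$ are at distance $12$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a forest, a non-backtracking walk is a path and is determined by its ends. So the union of the two walks in (1) contains a cycle. For (2) and (3), apply (1) to the given walk and a shortest path between its ends.
\end{proof}

\section{Lemmas on levelings}\label{sec:lemmas}

We begin with the standard way of choosing a level.

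\begin{lemma}\label{lem:level}
Let $J$ be a graph and let $\varphi:V(J)\to\mathbb{Z}$ satisfy $\abs{\varphi(u)-\varphi(v)}\le1$ for every edge $uv$. Let $c$ be a positive integer.
\begin{enumerate}
\item If $\chi(J)>2c$, then $\chi(J[\varphi^{-1}(\lambda)])>c$ for some $\lambda$.
\item If $\abs{E(J)}>3c\abs{V(J)}$, then there are an integer $\lambda$ and a connected subgraph $H$ of $J$ such that
\begin{itemize}
\item $\abs{E(H)}>c\abs{V(H)}$ and $H$ has minimum degree at least $c+1$, and
\item either $V(H)\subseteq\varphi^{-1}(\lambda)$, or every edge of $H$ joins $\varphi^{-1}(\lambda)$ to $\varphi^{-1}(\lambda+1)$.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, we can color $J$ using $c$ colors for the even values of $\varphi$ and $c$ further colors for the odd values.

For (2), consider the graphs $J[\varphi^{-1}(\lambda)]$ and the bipartite graphs between $\varphi^{-1}(\lambda)$ and $\varphi^{-1}(\lambda+1)$, for all $\lambda$. Each edge lies in one of them and each vertex lies in three. So one of them has more than $c$ times as many edges as vertices. A minimal subgraph of it with this property is connected and has minimum degree at least $c+1$.
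\end{proof}

The next lemma produces a vertex $x$ with two paths running from it down to a given level. For every vertex of that level, we can delete the neighborhood of one of the two paths and still reach the vertex from $x$ with only a bounded detour.

\begin{lemma}\label{lem:twosides}
Let $G$ be a connected graph of girth at least $27$ with a leveling $(L_0,L_1,\ldots)$. Let $C$ be a component of $G[L_h\cup L_{h+1}\cup\cdots]$, and suppose that $A:=V(C)\cap L_h$ contains two vertices at distance at least $11$ in $G$. Then there are an induced path $Z$ with both ends in $A$, an internal vertex $x$ of $Z$, and an integer $\mu\ge4$ with the following properties. Let $Z_1,Z_2$ be the components of $Z-x$, and let $G_i:=G-(N[Z_i]\setminus\{x\})$ for $i\in[2]$. Then
\begin{enumerate}
\item $\dist(x,v)\ge\mu$ for every $v\in V(C)$, and
\item for every edge $uv$ of $C$ with $v\in A$, there is $i\in[2]$ such that $u,v\in V(G_i)$ and $\dist_{G_i}(x,v)\le\mu+10$.
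\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ell(z)=n$ if $z\in L_n$. Fix a BFS-tree. For $v\in A$ and $0\le n\le h$, let $v^n$ be the ancestor of $v$ in $L_n$, so that $v^h=v$. For $u,v\in A$, let $j(u,v)$ be the largest $n\le h$ with $\dist(u^n,v^n)\le4$. It exists because $u^0=v^0$.

Choose $a,b\in A$ with $j:=j(a,b)$ minimum. If $j(u,v)\ge h-3$, then $\dist(u,v)\le10$. Hence $j\le h-4$. Set $x:=a^j$ and $\mu:=h-j$. Then (1) holds.

Let $M$ be a shortest path from $a^j$ to $b^j$. As $\dist(a^{j+1},b^{j+1})\ge5$, the path $M$ has length $3$ or $4$, its second vertex is not $a^{j+1}$, and its penultimate vertex is not $b^{j+1}$. Every vertex $z$ of $M$ has $\ell(z)\le j+2$. Let $Z=z_0z_1\cdots$ be the walk that follows $a^ha^{h-1}\cdots a^j$, then $M$, and then $b^jb^{j+1}\cdots b^h$. It is non-backtracking.

We claim that $\dist(z_p,z_q)\ge3$ whenever $q-p\ge3$. Suppose not. Then $\abs{\ell(z_p)-\ell(z_q)}\le2$, and $q-p\ge25$ by Lemma~\ref{lem:girth}(1). So the two positions do not both lie in the first part of $Z$, nor both in the last part. If one lies in $M$, then both lie in the subwalk from $a^{j+4}$ to $b^{j+4}$, which has length at most $12$, a contradiction. Thus $z_p=a^n$ and $z_q=b^{n'}$ with $n,n'>j$ and $\abs{n-n'}\le2$. Then $\dist(a^n,b^n)\le4$, contrary to the definition of $j$. This proves the claim.

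By the claim and the girth, $Z$ is an induced path, and every vertex outside $Z$ has at most one neighbor in $Z$. Also,
\begin{equation}\label{eq:Z}
\dist_Z(x,z)\le \ell(z)-j+4\quad\text{for every }z\in V(Z).
\end{equation}
This is clear outside $M$. For $z\in V(M)$, it holds because the part of $M$ from $z$ to $b^j$ has length at least $j-\ell(z)$.

Now let $uv$ be an edge of $C$ with $v\in A$, and let $n:=j(v,a)\ge j$. Consider the walk that follows $v^hv^{h-1}\cdots v^n$ and then a shortest path from $v^n$ to $a^n\in V(Z)$. Let $y$ be its first vertex in $N[Z]$. The part of the walk from $v$ to $y$ has length at most $h-\ell(y)+4$. Indeed, the whole walk has length at most $h-n+4$, and the part after $y$ has length at least $\ell(y)-n$.

Let $z:=y$ if $y\in V(Z)$, and otherwise let $z$ be the unique neighbor of $y$ in $Z$. Choose $i\in[2]$ with $z\notin V(Z_i)$. Follow the walk from $v$ to $y$, move to $z$, and follow $Z$ to $x$. All vertices visited lie in $G_i$. So \eqref{eq:Z} gives
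\[
\dist_{G_i}(x,v)\le (h-\ell(y)+4)+1+(\ell(z)-j+4)\le\mu+10.
\]
If $u\in V(G_i)$, then (2) holds.

Suppose instead that $u\in N[\{w\}]$ for some $w\in V(Z_i)$. If $u$ or $v$ belongs to $N[\{w'\}]$ for some $w'\in V(Z_{3-i})$, then $\dist(w,w')\le3$ and $\ell(w),\ell(w')\ge h-1>j+2$. It follows that $\{w,w'\}=\{a^p,b^{q}\}$ with $p,q\in\{h-1,h\}$. Then $\dist(a^p,b^p)\le4$, again contrary to the definition of $j$. Hence $u,v\in V(G_{3-i})$. Since $G_{3-i}$ contains $Z_i$ and $x$, inequality \eqref{eq:Z} gives
\[\dist_{G_{3-i}}(x,v)\le\dist_Z(x,w)+2\le\mu+6.\]
So (2) holds with $3-i$ in place of $i$.
\end{proof}

We now describe the gadget together with its return path. Let $H$ be a nonempty subgraph of $G$. A \emph{frame} for $H$ consists of a vertex $x\notin V(H)$, a positive integer $\lambda$, paths $P_v$ for $v\in V(H)$, and two paths $R$ and $T$ satisfying the following conditions, where $W:=\bigcup_{v\in V(H)}V(P_v)\setminus\{x\}$.
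\begin{itemize}
\item[(F1)] Each $P_v$ is an induced path starting at $v$. Either it has length $0$, or it has length $\lambda$ and ends at $x$. It meets $H$ only at $v$, and only its first two vertices can belong to $N[H]$.
\item[(F2)] $R$ is an induced path of length at least $2$ from $x$ to a vertex $y\notin W$, and no internal vertex of $R$ belongs to $N[W]$.
\item[(F3)] $T$ is a path of length at most $12$ from $y$ to a vertex $v_0$ of $H$. It meets $H$ only at $v_0$, and $V(T)\setminus\{y\}\subseteq W$.
\item[(F4)] For each $v\in V(H)$, only the first $13$ vertices of $P_v$ can belong to $N[T]$.
\end{itemize}
A vertex $v$ of $H$ is \emph{active} if $P_v$ has length $\lambda$. The paths $P_v$ may meet or touch one another, since each hole that we construct uses only one of them.

\begin{lemma}\label{lem:frame}
In the setting of Lemma~\ref{lem:twosides}, let $i\in[2]$, and write $\varphi(v):=\dist_{G_i}(x,v)$ for $v\in V(G_i)$. Let $\lambda\le\mu+10$, and let $H$ be a nonempty subgraph of both $C$ and $G_i$ such that $\varphi(v)\in\{\lambda,\lambda+1\}$ for all $v\in V(H)$. Then $H$ has a frame whose active vertices are those with $\varphi(v)=\lambda$.
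\end{lemma}
\begin{proof}
By Lemma~\ref{lem:twosides}(1), we have $x\notin V(H)$ and $\lambda\ge\mu-1>0$. For $v\in V(H)$ with $\varphi(v)=\lambda$, let $P_v$ be a shortest path from $v$ to $x$ in $G_i$. For the other vertices of $H$, let $P_v$ have length $0$. Since $G_i$ is an induced subgraph of $G$, condition (F1) holds. Define $W$ as above.

As $W\subseteq V(G_i)\setminus\{x\}$, no vertex of $Z_i$ belongs to $N[W]$. One end of $Z$ lies in both $Z_i$ and $C$. Take a path in $C$ from this end to $V(H)$, and let $y$ be its first vertex in $N[W]$. The vertex $y$ is not the first vertex of the path, and its predecessor is not in $N[W]$. So $y\notin W$.

Following $Z_i$ and then this path, we obtain a walk from $x$ to $y$ whose vertices other than $x$ and $y$ lie outside $N[W]$. Let $R$ be a shortest path from $x$ to $y$ in the subgraph induced by the vertices of this walk. Its length is at least $\mu$, because $y\in V(C)$. So (F2) holds.

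Since $\dist(x,y)\ge\mu$, every vertex $p$ of $G_i$ in $N[\{y\}]$ satisfies
\begin{equation}\label{eq:low}
\varphi(p)\ge\mu-1\ge\lambda-11.
\end{equation}
Let $w\in W$ be a neighbor of $y$. If $w\in V(H)$, let $v_0:=w$ and $T:=yw$. Otherwise, choose $v_0$ with $w\in V(P_{v_0})$, and let $T$ consist of the edge $yw$ and the part of $P_{v_0}$ between $w$ and $v_0$. By \eqref{eq:low}, the path $T$ has length at most $12$, so (F3) holds.

Finally, $\varphi\ge\lambda-11$ on $T-y$. Together with \eqref{eq:low}, this shows that $\varphi\ge\lambda-12$ on $N[T]\cap V(G_i)$, which gives (F4).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Given a frame, we build a cycle by following $R$ and $T$ from $x$ to $v_0$, taking $i$ steps in $H$, and returning to $x$ along one of the paths $P_v$. The length of this cycle depends only on $i$. The following proposition shows that the steps can be chosen so that all these cycles are induced.

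\begin{proposition}\label{prop:path}
Let $d,g,m$ be integers such that either
\begin{itemize}
\item $d=1$, $g\ge27$, and $m=g-26$, or
\item $d\ge2$, $g\ge49$, and $m=\lceil d^r/(3g)\rceil$, where $r:=\lfloor (g-5)/2\rfloor$.
\end{itemize}
Let $G$ be a graph of girth at least $g$, and let $H$ be a subgraph of minimum degree at least $d+1$ that has a frame. Then there are a path $v_0v_1\cdots v_m$ in $H$ and an integer $c$ such that $G$ has a hole of length $c+i$ for every $i\in[m]$ for which $v_i$ is active.
\end{proposition}
\begin{proof}
We use the notation in the definition of a frame. A \emph{candidate} is a non-backtracking walk $v_0v_1\cdots v_i$ in $H$ starting at the last vertex $v_0$ of $T$. For $l\in[i]$, let $Q_l$ be the walk that follows $T$, then $v_0\cdots v_l$, and then $P_{v_l}$. By (F1) and (F3), it is non-backtracking. The candidate is \emph{good} if $Q_1,\ldots,Q_i$ are all induced paths of $G$.

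Suppose that there is a good candidate of length $m$. If $i\in[m]$ and $v_i$ is active, then $Q_i$ is an induced path from $y$ to $x$ whose internal vertices lie in $W$. By (F2), $R\cup Q_i$ is a hole. Its length is $\abs{E(R)}+\abs{E(T)}+\lambda+i$, as required.

Let $n_i$ be the number of good candidates of length $i$, so that $n_0=1$, and put $n_i:=0$ for $i<0$. It remains to prove that $n_m>0$. Call a candidate $v_0\cdots v_i$ with $i\ge1$ \emph{critical} if it is not good but $v_0\cdots v_{i-1}$ is good. Let $b_i$ be the number of critical candidates of length $i$. Every candidate can be extended by one step in at least $d$ ways, so
\begin{equation}\label{eq:extend}
n_i\ge dn_{i-1}-b_i.
\end{equation}

Consider a critical candidate $v_0\cdots v_i$. Let $S$ be the walk that follows $T$ and then $v_0\cdots v_{i-1}$. It is an induced path: for $i\ge2$ it is a subpath of $Q_{i-1}$, and for $i=1$ this follows from Lemma~\ref{lem:girth}(2). The path $P_{v_i}$ is also induced. Since $Q_i$ is not an induced path, there are $u\in V(S)$ and $p\in V(P_{v_i})$ that are equal or adjacent, with $(u,p)\ne(v_{i-1},v_i)$. Fix such a pair with $p$ as early as possible on $P_{v_i}$. By Lemma~\ref{lem:girth}(2), the part of $Q_i$ from $u$ on $S$ to $p$ on $P_{v_i}$ has length at least $g-1$. We distinguish two types.
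\begin{itemize}
\item \emph{Type 1:} $u=v_l$ for some $l\in[i-1]$. By (F1), $p$ is at most one step along $P_{v_i}$. So $i-l+1\ge g-1$.
\item \emph{Type 2:} $u\in V(T)$. By (F4), $p$ is at most $12$ steps along $P_{v_i}$. So $12+i+12\ge g-1$.
\end{itemize}
In both cases $i\ge g-25$. Thus $b_i=0$ for $i\le g-26$, and \eqref{eq:extend} settles the case $d=1$.

Assume now that $d\ge2$. Then $r\ge22$, and we put $s:=r-11$. For a critical candidate as above, let $Q'$ be the walk that follows $Q_i$ up to $p$ on $P_{v_i}$, and then moves to $u$ if $u\ne p$. This walk is non-backtracking. Indeed, if $p=v_i$, then the predecessor of $p$ is $v_{i-1}\ne u$. If $p\ne v_i$, then the predecessor of $p$ differs from $u$ because $p$ was chosen as early as possible.

As $2(r+2)<g$, Lemma~\ref{lem:girth}(1) shows that there is at most one non-backtracking walk of length at most $r+2$ from any given vertex to any given vertex. We use this to count the two types.

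For type 1, we have $l\le i-g+2\le i-r$. So the good candidate $v_0\cdots v_{i-r}$ and the index $l$ determine $u$. The part of $Q'$ starting at $v_{i-r}$ has length at most $r+2$ and ends at $u$. It is therefore determined too, and its first $r$ steps give $v_{i-r+1},\ldots,v_i$. Hence at most $(i-1)n_{i-r}$ critical candidates of length $i$ have type 1.

For type 2, we have $i\ge g-25\ge s$. The part of $Q'$ starting at $v_{i-s}$ has length at most $s+13=r+2$ and ends at $u$. So the critical candidate is determined by the good candidate $v_0\cdots v_{i-s}$ and the vertex $u$. There are at most $13$ choices for $u$. Therefore
\begin{equation}\label{eq:count}
n_i\ge dn_{i-1}-(i-1)n_{i-r}-13n_{i-s}.
\end{equation}

Let $\beta:=d(1-1/r)$. We prove by induction that $n_i\ge\beta n_{i-1}$ for every $i\in[m]$. Suppose that this holds for all smaller positive indices. Since $(1-1/r)^{r-1}>1/3$, for every $t\in[r]$ we have
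\[
n_{i-t}\le\beta^{1-t}n_{i-1}\le 3d^{1-t}n_{i-1}.
\]
Substituting this into \eqref{eq:count} gives
\[
n_i\ge d\left(1-\frac{3(i-1)}{d^r}-\frac{39}{d^{s}}\right)n_{i-1}.
\]
The first fraction is less than $1/g\le1/(2r)$, because $i-1<d^r/(3g)$. The second is at most $1/(2r)$, because $78r\le2^{r-11}$ for all $r\ge22$. Hence $n_i\ge\beta n_{i-1}$. It follows that $n_m>0$.
\end{proof}

The main theorem follows by applying the lemmas in order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), put $d:=1$. Then in both parts $\chi(G)>8(d+1)$. Let $m$ be as in Proposition~\ref{prop:path}. We may assume that $G$ is connected, and we take a leveling $(L_0,L_1,\ldots)$.

By Lemma~\ref{lem:level}(1), there is $h$ with $\chi(G[L_h])>4(d+1)$. So there is a component $C$ of $G[L_h\cup L_{h+1}\cup\cdots]$ such that $A:=V(C)\cap L_h$ satisfies $\chi(G[A])>4(d+1)$. The graph $G[A]$ contains a cycle, and so by Lemma~\ref{lem:girth}(3), the set $A$ contains two vertices at distance $12$.

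Apply Lemma~\ref{lem:twosides}. For $i\in[2]$, let
\[
A_i:=\{v\in A\cap V(G_i):\dist_{G_i}(x,v)\le\mu+10\}.
\]
Every vertex of $A$ is incident with an edge of $C$, so $A=A_1\cup A_2$. Choose $i$ with $\chi(G[A_i])>2(d+1)$.

Apply Lemma~\ref{lem:level}(1) to $G[A_i]$ with $\varphi(v):=\dist_{G_i}(x,v)$. We obtain $\lambda\le\mu+10$ such that the vertices $v\in A_i$ with $\varphi(v)=\lambda$ induce a graph of chromatic number greater than $d+1$. This graph has a subgraph $H$ of minimum degree at least $d+1$. By Lemma~\ref{lem:frame}, $H$ has a frame in which every vertex is active. Proposition~\ref{prop:path} now gives holes of $m$ consecutive lengths.
\end{proof}

Finally, we replace chromatic number by average degree. As the graph may then be bipartite, we look for lengths that increase in steps of two.

\begin{corollary}\label{cor:degree}
Let $d\ge2$ and $g\ge49$ be integers, and let $t:=\lfloor d^{\lfloor (g-5)/2\rfloor}/(6g)\rfloor$. If $G$ has girth at least $g$ and average degree greater than $36d$, then for some integer $c$, the graph $G$ has holes of lengths $c+2,c+4,\ldots,c+2t$.
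\end{corollary}
\begin{proof}
We may assume that $G$ is connected, and we take a leveling $(L_0,L_1,\ldots)$. We have $\abs{E(G)}>18d\abs{V(G)}$. By Lemma~\ref{lem:level}(2), there are $h$ and a connected subgraph $H_0$ with minimum degree at least two and $\abs{E(H_0)}>6d\abs{V(H_0)}$, such that either $V(H_0)\subseteq L_h$ or every edge of $H_0$ joins $L_h$ to $L_{h+1}$.

Let $C$ be the component of $G[L_h\cup L_{h+1}\cup\cdots]$ containing $H_0$. A non-backtracking walk of length $12$ in $H_0$ that starts in $L_h$ also ends in $L_h$. So by Lemma~\ref{lem:girth}(3), we can apply Lemma~\ref{lem:twosides}.

Every edge of $H_0$ has an end in $L_h$. Hence for some $i\in[2]$, at least half of the edges of $H_0$ lie in $G_i$ and have an end $v$ with $\varphi(v):=\dist_{G_i}(x,v)\le\mu+10$. These edges form a graph $J$ with $\abs{E(J)}>3d\abs{V(J)}$. Apply Lemma~\ref{lem:level}(2) to $J$ and $\varphi$, obtaining an integer $\lambda$ and a subgraph $H$ of minimum degree at least $d+1$. By the choice of $J$, we have $\lambda\le\mu+10$.

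By Lemma~\ref{lem:frame}, $H$ has a frame in which either all vertices are active, or active and inactive vertices alternate along every path. The integer $m$ in Proposition~\ref{prop:path} is at least $2t$, so the proposition gives the required holes.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CSSS2020}
M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl.
\newblock Induced subgraphs of graphs with large chromatic number. VIII. Long odd holes.
\newblock {\em J. Combin. Theory Ser. B}, 140:84--97, 2020.

\bibitem{Erdos1959}
P.~Erd\H{o}s.
\newblock Graph theory and probability.
\newblock {\em Canad. J. Math.}, 11:34--38, 1959.

\bibitem{GHLM2022}
J.~Gao, Q.~Huo, C.-H. Liu, and J.~Ma.
\newblock A unified proof of conjectures on cycle lengths in graphs.
\newblock {\em Int. Math. Res. Not.}, 2022(10):7615--7653, 2022.

\bibitem{Gyarfas1987}
A.~Gy\'arf\'as.
\newblock Problems from the world surrounding perfect graphs.
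\newblock {\em Zastos. Mat.}, 19:413--441, 1987.

\bibitem{KW2026}
P.~Kuang and Y.~Wang.
\newblock Induced subdivisions in graphs of large girth.
\newblock arXiv:2605.17218, 2026.

\bibitem{KL2023}
O.~Kwon and X.~Lian.
\newblock On a variant of dichromatic number for digraphs with prescribed sets of arcs.
\newblock arXiv preprint, July 2023.

\bibitem{Rosenfeld2020}
M.~Rosenfeld.
\newblock Another approach to non-repetitive colorings of graphs of bounded degree.
\newblock {\em Electron. J. Combin.}, 27(3):P3.43, 2020.

\bibitem{SS2018}
A.~Scott and P.~Seymour.
\newblock Induced subgraphs of graphs with large chromatic number. IV. Consecutive holes.
\newblock {\em J. Combin. Theory Ser. B}, 132:180--235, 2018.

\bibitem{SS2019}
A.~Scott and P.~Seymour.
\newblock Induced subgraphs of graphs with large chromatic number. X. Holes of specific residue.
\newblock {\em Combinatorica}, 39:1105--1132, 2019.

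\bibitem{SS2020}
A.~Scott and P.~Seymour.
\newblock A survey of $\chi$-boundedness.
\newblock {\em J. Graph Theory}, 95(3):473--504, 2020. arXiv:1812.07500.

\bibitem{Steiner2022}
R.~Steiner.
\newblock Subdivisions with congruence constraints in digraphs of large chromatic number.
\newblock arXiv:2208.06358, 2022.

\bibitem{SV2008}
B.~Sudakov and J.~Verstra\"ete.
\newblock Cycle lengths in sparse graphs.
\newblock {\em Combinatorica}, 28(3):357--372, 2008.

\end{thebibliography}
\end{document}
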